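\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mf}{\mathbf{MF}}
\newcommand{\mtt}{\mathbf{mTT}}
\newcommand{\emtt}{\mathbf{emTT}}
\newcommand{\ml}{\mathbf{MLtt}}
\newcommand{\ac}{\mathbf{AC}}
\newcommand{\ct}{\mathbf{CT}}
\newcommand{\ect}{\mathbf{ECT}_0}
\newcommand{\rec}{\mathbf{REC}}
\newcommand{\czfrea}{\mathbf{CZF}+\mathbf{REA}}
\newcommand{\kpi}{\mathbf{KPi}}
\newcommand{\ID}{\mathbf{ID}}
\newcommand{\jump}{(\Pi^0_1\text{-}\mathbf{CA})}
\newcommand{\hyp}{(\Pi^1_1\text{-}\mathbf{CA})}
\newcommand{\oo}{{<\omega^\omega}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\props}{\mathsf{prop_s}}
\newcommand{\El}{\mathrm{El}}
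\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\WN}{\mathrm{WN}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\mathrel{\epsilon}}

\begin{document}
\title[Realizability with the $\xi$-rule and the strength of MF]
{Kleene realizability with the $\xi$-rule and the strength of the
Minimalist Foundation with inductive formal topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a realizability semantics, formalized in $\czfrea$, for intensional
Martin-L\"of type theory with a universe, inductive covers, well-founded sets and
the formal Church's thesis. Unlike the semantics of Maietti, Maschio and Rathjen,
it validates the $\xi$-rule, and also the $\eta$-rule for functions. On arithmetic
it still agrees with Kleene realizability.

We then determine the exact strength of the Minimalist Foundation and of its
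topological extensions. The basic system has the strength of
$\Delta^1_1$-$\mathbf{CR}$. With inductive and coinductive topologies it has the
strength of $\ID_\oo$. At the intensional level these values are unchanged by
Church's thesis and choice for sets, whereas the full axiom of choice raises the
second one exactly to $\czfrea$.
\end{abstract}
\maketitle

\section{Introduction}

The Minimalist Foundation $\mf$ of \cite{MS05,M09} has an extensional level
$\emtt$, meant for doing mathematics, and an intensional level $\mtt$, meant for
extracting programs. The intensional level is required to admit an extension of
Kleene realizability. In particular it must be consistent with the axiom of choice
\[\tag{$\ac$}(\forall x\in A)(\exists y\in B)R(x,y)\to
(\exists f\in A\to B)(\forall x\in A)R(x,\s{Ap}(f,x))\]
together with the formal Church's thesis
\[\tag{$\ct$}(\forall f\in\s N\to\s N)(\exists e\in\s N)(\forall x\in\s N)
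(\exists z\in\s N)(T(e,x,z)\wedge\s{Ap}(f,x)=_{\s N}U(z)).\]

For $\mtt$ this was proved in \cite{IMMS}, relative to $\widehat{\ID}_1$. Maietti,
Maschio and Rathjen \cite{MMR21} treated the extension $\mtt_{ind}$ by inductively
generated covers. Their main theorem says that a fragment $\ml_{ind}$ of
Martin-L\"of's type theory, which interprets $\mtt_{ind}+\ac$, is consistent with
$\ct$ if $\czfrea$ is consistent. In \cite{MMR22} they obtained the same bound for
$\mtt_{cind}$, which also has coinductive positivity relations.

These results have two limitations. First, the $\xi$-rule has to be removed from
the type theory. Second, for the Minimalist Foundation they give only upper bounds.
The strength of $\mtt_{ind}$, of $\mtt_{cind}$ and of $\mtt_{cind}+\ac+\ct$ is left
undetermined in \cite{MMR21,MMR22}, and that of $\mf$ itself is listed as open in
\cite{MMR22,CM24,MS24}. Our purpose is to remove both limitations.

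On the first, the closest work is by P\'edrot \cite{P24}. He adds quoting
operations to a type theory with the $\xi$-rule and one universe, derives $\ct$, and
proves consistency, strong normalization and canonicity in Coq. His calculus has
neither well-founded sets nor covers. A game-semantic approach is proposed in
\cite{Y20}. We take from \cite{P24} the key idea that only closed normal terms may
be quoted, while quotation of an open term is stuck. We combine it with reducibility
candidates in the style of Tait and Girard, in an \emph{untyped} calculus where
\emph{every} partial recursive function acts on closed normal terms. The resulting
model lives in $\czfrea$ and realizes exactly the Kleene realizable sentences of
arithmetic. So the main theorem of \cite{MMR21} holds with the $\xi$-rule, from the
same hypothesis (Theorem~\ref{main1}). Over $\mathbf{ZF}$ the construction covers
arbitrary well-founded types and a hierarchy of universes.

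On the second, we obtain the following values (Theorem~\ref{main2}). Here
$\ac_{set}$ is choice between sets, and each value is the same with or without the
$\xi$-rule.
\[\begin{array}{lll}
\text{every theory from}&\text{up to}&\text{has the strength of}\\\hline
\mtt&\mtt+\ac_{set}+\ct&\Delta^1_1\text{-}\mathbf{CR}\\
\mtt_{ind}&\mtt_{cind}+\ac_{set}+\ct&\ID_\oo\\
\mtt_{ind}+\ac&\mtt_{cind}+\ac+\ct&\czfrea
\end{array}\]
Thus the hypothesis of \cite{MMR21,MMR22} is optimal in the presence of full choice,
and strictly too strong without it. The upper bounds in the first two lines come
from cutting off the universe of our model at stage $\omega^n$, in the manner of the
asymmetric interpretations of proof theory. The lower bound in the third line adapts
the proof of \cite[Theorem 4.9]{MMR21}, which follows \cite{GR94}. For a calibration
of related but weaker logic-enriched type theories see \cite{AL10}.

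\section{The theories $\mtt_{ind}$, $\ml_{ind}$ and their extensions}\label{theories}

We refer to \cite{M09,MMR21,MMR22} for the rules, and recall the features on which
our proofs depend. The types of $\mtt$ are of four kinds.
\begin{itemize}
\item \emph{Sets} are formed from $\s N_0$, $\s N_1$ and the small propositions by
$+$, $\s{List}$, $\Sigma$ and $\Pi$.
\item \emph{Collections} are formed by $\Sigma$ from sets, propositions, the
collection $\props$ of small propositions, and the collections $A\to\props$ for $A$
a set.
\item \emph{Propositions} include the small ones and are closed under
$\bot,\wedge,\vee,\to$ and under $\forall,\exists,\s{Id}$ over collections.
\item \emph{Small propositions} are the elements of $\props$. They are closed under
the connectives and under $\forall,\exists,\s{Id}$ over sets.
\end{itemize}
The eliminators of $\s N_0,\s N_1,+,\s{List},\Sigma$ act towards all collections.
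Those of propositions act only towards propositions.

Let $A$ and $I(x)\ [x\in A]$ be sets, and let $V$ and $C(x,j)\ [x\in A,j\in I(x)]$
belong to $A\to\props$. Write $a\eps V$ for $\s{Ap}(V,a)$. The theory $\mtt_{ind}$
has small propositions $a\lhd V$, with proofs
\[\s{rf}(a,r)\ \text{ for }r\in a\eps V,\qquad
\s{tr}(a,j,r)\ \text{ for }r\in(\forall z\in A)(z\eps C(a,j)\to z\lhd V),\]
and with the corresponding eliminator towards propositions. The theory $\mtt_{cind}$
also has small propositions $a\ltimes V$. From $t\in a\ltimes V$ and $j\in I(a)$ one
obtains
\[\s{ax}_1(a,t)\in a\eps V,\qquad
\s{ax}_2(a,j,t)\in(\exists y\in A)(y\eps C(a,j)\wedge y\ltimes V).\]
Conversely, $\s{ax}_3(a,m,q_1,q_2)\in a\ltimes V$ whenever $P$ is a propositional
function, $m\in P(a)$, and for $x\in A$, $j\in I(x)$, $z\in P(x)$ we have
\[q_1(x,z)\in x\eps V,\qquad q_2(x,j,z)\in(\exists y\in A)(P(y)\wedge y\eps C(x,j)).\]

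The theory $\ml_{ind}$ has the type formers
$\s N_0,\s N_1,+,\s{List},\Sigma,\Pi,\s{Id}$ and a universe $\s U_0$ closed under
these and under covers. All its eliminators are dependent and act towards all types.

A superscript $+$ indicates that we add all congruence rules, including
\[\xi\ \ \frac{b=b'\in B\ [x\in A]}{\lambda x.b=\lambda x.b'\in(\Pi x\in A)B},\]
and the $\eta$-rule $\lambda x.\s{Ap}(f,x)=f$. In $\ml^+_{ind}$ we also close
$\s U_0$ under the well-founded sets $\s W$ of \cite{NPS}. The theory $\ml^+_\omega$
has, in addition, $\s W$ for all families of types and a cumulative hierarchy
$\s U_0,\s U_1,\dots$ of universes closed under all the formers. Universes have no
elimination rule.

As usual, the formation judgements for the parameters of a rule count among its
premisses even where they are not displayed. We take $\s N$ to be
$\s{List}(\s N_1)$, for which the recursor and its equality rules are derivable.

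Over $\mtt$, the scheme $\ac$ consists of all its well-formed instances. So $R$ is
any proposition, $A$ is a set, and $B$ is a set or $\props$. The scheme $\ac_{set}$
requires $B$ to be a set, which may depend on $x$. Axioms are used as hypotheses, in
the form of their universal closures. We write $\ect$ for the extended Church's
thesis of first-order arithmetic \cite{TvD}, $\mathbf{MP}$ for Markov's principle
\[(\forall f\in\s N\to\s N)\bigl(\neg\neg(\exists n)\,\s{Ap}(f,n)=0\to
(\exists n)\,\s{Ap}(f,n)=0\bigr),\]
and $\rec$ for $\ct+\ect+\mathbf{MP}$.

\subsection{Theories used for comparison}
We say that two theories have the \emph{same strength}, written $\equiv$, if they are
equiconsistent, provably in arithmetic, and prove the same $\Pi^0_2$ sentences.

Let $\prec$ be the standard ordering of the notations below $\varepsilon_0$. For
$X\subseteq\mathbb N$ put $X_a=\{x\mid\langle a,x\rangle\in X\}$ and
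$X_{\prec a}=\{\langle b,x\rangle\in X\mid b\prec a\}$. The classical second-order
theory $\jump_{<\nu}$ has arithmetical comprehension, full induction and, for each
$\mu<\nu$ and each arithmetical $\theta$ with parameters, the axiom
\begin{equation}\label{hier}
\exists H\,\forall a\prec\mu\ \forall x\,(x\in H_a\leftrightarrow\theta(a,x,H_{\prec a})).
\end{equation}
In $\hyp_{<\nu}$ the formula $\theta$ may be $\Pi^1_1$.

The intuitionistic theory $\ID^i_\mu(\mathcal O)$ extends $\mathbf{HA}$ by the
constructive number classes $\mathcal O_a$, $a\prec\mu$, with their closure axioms and
induction schemes and with transfinite induction up to $\mu$. All we need is that
$\mathcal O_a$ is the least $X$ closed under a rule of the form
\begin{equation}\label{rule}
\exists j\,\bigl(\varphi(x,j)\wedge\forall y\,(\psi(x,j,y)\to y\in X)\bigr)\to x\in X,
\end{equation}
where $\varphi,\psi$ are arithmetical in $a$ and $\mathcal O_{\prec a}$.

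The theory $\mathbf{IARI}$ \cite[Definition 6.2]{GR94} is intuitionistic second-order
arithmetic with full induction, arithmetical comprehension and two further schemes.
\emph{Inductive generation} says that the well-founded part of a set relation on a set
is a set, with induction for all formulas. \emph{Replacement} is the scheme
\[(\forall n\in X)\,\exists!Y\,\chi(n,Y)\to\exists Z\,(\forall n\in X)\,\chi(n,Z_n),\]
where uniqueness is extensional. Finally, $\kpi$ is Kripke--Platek set theory with
infinity, in which every set belongs to an admissible set.

We use the following known results.
\begin{enumerate}
\item[(F1)] $\jump_\oo\equiv\Delta^1_1\text{-}\mathbf{CR}$, with ordinal
$\varphi\omega0$ \cite{F64,S77}.
\item[(F2)] $\hyp_\oo\equiv\ID_\oo\equiv\ID^i_\oo(\mathcal O)$, with ordinal
$\psi_0(\Omega_{\omega^\omega})$ \cite{F70,BFPS}. The consistency of these theories is
provable in $\kpi$.
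\item[(F3)] $\mathbf{IARI}\equiv\czfrea\equiv\kpi$ \cite{GR94}; see also \cite{R16}.
\end{enumerate}

\section{A calculus of realizers}

\emph{Terms} are built from variables by $\lambda$-abstraction, application and the
following function symbols, each of fixed arity.
\begin{itemize}
\item \emph{Constructors} for elements:
$\star,\s{pair},\s{inl},\s{inr},\s{nil},\s{cons},\s{refl},\s{sup},\s{rf},\s{tr},\s{cor}$.
\item \emph{Constructors} for codes of types:
$\s N_0,\s N_1,+,\s{List},\Sigma,\exists,\Pi,\s{Id},\s W,\s{Cov},\s{Pos},\s{Pred}$
and the $\s U_n$.
\item \emph{Eliminators}: a unary $\s E_0$ without reduction rule, and the symbols
heading the rules below.
\item A unary symbol $\delta_{e,k}$ for all $e,k\in\mathbb N$.
\end{itemize}
We identify terms, up to renaming of bound variables, with their G\"odel numbers. Put
$\pi_it=\s E_\Sigma(t,\lambda x_0x_1.x_i)$. The reductions are $\beta$, $\eta$, the
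$\iota$-rules
\begin{align*}
\s E_1(\star,q)&\to q &\s E_\Sigma(\s{pair}(a,b),q)&\to q\,a\,b\\
\s E_+(\s{inl}(a),p,q)&\to p\,a &\s E_+(\s{inr}(b),p,q)&\to q\,b\\
\s E_L(\s{nil},p,q)&\to p &\s E_L(\s{cons}(l,a),p,q)&\to q\,l\,a\,\s E_L(l,p,q)\\
\s E_{Id}(\s{refl}(a),q)&\to q\,a &\s E_W(\s{sup}(a,r),q)&\to q\,a\,r\,(\lambda z.\s E_W(r\,z,q))\\
\s E_\lhd(\s{rf}(a,r),p,q)&\to p\,a\,r &\s O_1(\s{cor}(a,m,p,q))&\to p\,a\,m
\end{align*}
\begin{align*}
\s E_\lhd(\s{tr}(a,j,r),p,q)&\to q\,a\,j\,r\,(\lambda zw.\s E_\lhd(r\,z\,w,p,q))\\
\s O_2(\s{cor}(a,m,p,q),j)&\to
\s{pair}(\pi_0s,\s{pair}(\pi_1\pi_1s,\s{cor}(\pi_0s,\pi_0\pi_1s,p,q))),
\end{align*}
where $s$ abbreviates $q\,a\,j\,m$, and the $\delta$-rule: for $u$ \emph{closed and normal},
\[\delta_{e,k}(u)\to\begin{cases}
U(k)&\text{if $T(e,u,k)$ and $U(k)$ is a closed term,}\\
\delta_{e,k+1}(u)&\text{otherwise.}\end{cases}\]
Reductions apply in every position, also under $\lambda$. The definition is not
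circular, since whether a term is a redex depends only on the normality of its proper
subterms. Normality and one-step reduction are primitive recursive. Rules restricted
to closed normal arguments go back to Church; see \cite[\S15.3]{B84}. We write
$\approx$ for convertibility. Both sides of a $\delta$-rule are closed, so reduction
and $\approx$ are preserved by substitution.

\begin{lemma}[$\mathbf{HA}$]\label{cr}
Reduction is confluent.
\end{lemma}
\begin{proof}
Let $\to_0$ be $\beta\iota\delta$-reduction. Its rules are left-linear and do not
overlap, because a $\delta$-redex contains no other redex. Let $\Rightarrow$ be the
associated parallel reduction, and let $t^*$ result from contracting all
$\beta\iota\delta$-redexes present in $t$. The usual induction shows that
$t\Rightarrow t'$ implies $t'\Rightarrow t^*$. The only new case is
$t=\delta_{e,k}(u)$. If $t$ is a redex, then $t'$ is $t$ or $t^*$. Otherwise
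$t'=\delta_{e,k}(u')$ with $u\Rightarrow u'$, and
$t'\Rightarrow\delta_{e,k}(u^*)=t^*$. So $\to_0$ is confluent.

Suppose $t\to_\eta t_1$ and $t\to_0t_2$. The two redexes overlap only in
$(\lambda x.s\,x)u$ and $\lambda x.(\lambda y.s)x$, and then $t_1=t_2$. A
$\delta$-redex contains no $\eta$-redex. In the remaining cases, contracting residuals
joins $t_1$ by one $\to_0$ step with $t_2$ by $\eta$-steps. Hence the two reductions
commute. As $\eta$ is confluent, the Hindley--Rosen lemma \cite[\S3.3]{B84} applies.
\end{proof}

Consequently, convertible constructor terms have the same constructor and convertible
arguments. Let $\WN$ be the set of terms $t$ having a normal form $\nf(t)$. The function
$\nf$ is partial recursive and creates no free variables. The set $\WN$ is closed under
constructors and $\lambda$-abstraction: if $b$ is normal, then $\lambda x.b$ is normal or
$\eta$-reduces to a subterm of $b$.

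A normal term is \emph{neutral} if it has a free variable and is neither an abstraction
nor a constructor term. Let $\Ne$ be the set of terms with a neutral normal form. The
following properties are immediate.
\begin{enumerate}
\item[(N1)] $\Ne$ contains all variables, no closed term and no constructor term.
\item[(N2)] If $t\in\Ne$ and $u,\vec u\in\WN$, then $t\,u\in\Ne$, and
$\s E(t,\vec u)\in\Ne$ for each eliminator $\s E$.
\item[(N3)] If $\nf(u)$ exists and is not closed, then $\delta_{e,k}(u)\in\Ne$.
\end{enumerate}

\section{A realizability interpretation of $\ml^+_{ind}$ with the formal Church's Thesis}
\label{model}

A \emph{candidate} is a class $X$ of terms, closed under $\approx$, with
$\Ne\subseteq X\subseteq\WN$. For $G\subseteq\WN$, the least candidate containing $G$ is
$\cl\,G=\Ne\cup\{t\mid(\exists g\in G)\,t\approx g\}$.

Suppose we are given a class $D$ of terms and classes $\El(c)$ for $c\in D$. Write
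$\Fam(A,B)$ if $A\in D$ and $B\,u\in D$ for all $u\in\El(A)$. The following list assigns
to each code a \emph{condition} and a \emph{value}.
\begin{enumerate}
\item $\s N_0$ and $\s N_1$ have no condition. Their values are $\Ne$ and $\cl\{\star\}$.
\item $A+B$ requires $A,B\in D$. Its value is
$\cl\{\s{inl}(a),\s{inr}(b)\mid a\in\El(A),b\in\El(B)\}$.
\item $\s{List}(A)$ requires $A\in D$. Its value consists of the terms convertible to some
$\s{cons}(\dots\s{cons}(l_0,a_1)\dots,a_r)$ with $r\ge0$, $l_0\in\cl\{\s{nil}\}$ and
$a_i\in\El(A)$.
\item $\Sigma(A,B)$ and $\exists(A,B)$ require $\Fam(A,B)$. Both have the value
$\cl\{\s{pair}(a,b)\mid a\in\El(A),b\in\El(B\,a)\}$.
\item $\Pi(A,B)$ requires $\Fam(A,B)$. Its value is
$\{t\in\WN\mid(\forall u\in\El(A))\,t\,u\in\El(B\,u)\}$.
\item $\s{Id}(A,a,b)$ requires $A\in D$ and $a,b\in\El(A)$. Its value is
$\cl\{\s{refl}(a)\mid a\approx b\}$.
\item $\s W(A,B)$ requires $\Fam(A,B)$. Its value is the least candidate $X$ containing
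$\s{sup}(a,r)$ whenever $a\in\El(A)$, $r\in\WN$ and $r\,z\in X$ for all $z\in\El(B\,a)$.
\item $\s{Cov}(A,I,C,V,a)$ requires $\Fam(A,I)$, $\Fam(A,V)$, $a\in\El(A)$, and
$\Fam(A,C\,x\,j)$ for all $x\in\El(A)$, $j\in\El(I\,x)$. Its value is $X_a$, where
$(X_x)_{x\in\El(A)}$ is the least family of candidates such that
\begin{itemize}
\item $\s{rf}(x,r)\in X_x$ if $r\in\El(V\,x)$;
\item $\s{tr}(x,j,r)\in X_x$ if $j\in\El(I\,x)$, $r\in\WN$, and for all $z\in\El(A)$ and
$w\in\El(C\,x\,j\,z)$ we have $r\,z\in\WN$ and $r\,z\,w\in X_z$.
\end{itemize}
\item $\s{Pos}(A,I,C,V,a)$ has the same condition. Its value is $G_a$, where
$(G_x)_{x\in\El(A)}$ is the greatest family of subsets of $\WN$ such that, for $t\in G_x$,
we have $\s O_1(t)\in\El(V\,x)$ and, for all $j\in\El(I\,x)$, the term $\s O_2(t,j)$ lies in
\[\cl\bigl\{\s{pair}(y,s)\mid y\in\El(A),\
s\in\cl\{\s{pair}(w,t')\mid w\in\El(C\,x\,j\,y),\,t'\in G_y\}\bigr\}.\]
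\end{enumerate}
We call the formers (1)--(6) \emph{elementary}. Their conditions and values are
arithmetical in $D$ and $\El$.

\begin{definition}
The pair $(D,\El)$ is a \emph{type structure} if
\begin{enumerate}
\item[(a)] $D$ and all $\El(c)$ are candidates, $\El(c)=\El(c')$ for $c\approx c'$, and
$\El(c)=\Ne$ for $c\in\Ne$;
\item[(b)] every code from the list that lies in $D$ satisfies its condition, and $\El$
gives its value.
\end{enumerate}
It is \emph{closed} under a former if it contains all normalizable codes with that former
which satisfy their condition.
\end{definition}

We denote a type structure by its domain. The least one is $\Ne$. Given a choice of formers,
let $D^+$ be obtained from $D$ by adding every normalizable term convertible to a code with
one of these formers whose condition holds in $D$, with the value calculated in $D$.

\begin{lemma}\label{step}
If $D$ is a type structure, then $D^+$ is a type structure extending it. Unions of chains of
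type structures are type structures. So is the result of adjoining new normalizable codes
$\s U_n$ or $\s{Pred}(A)$, up to $\approx$, with candidates as values.
\end{lemma}
\begin{proof}
By Lemma~\ref{cr}, a term determines the former of a code convertible to it, and determines
the arguments up to $\approx$. By (a), conditions and values respect $\approx$. For the index
$a$ in (8) and (9), use that the family is a fixed point of its defining operator, whose value
at $a$ depends only on the class of $a$. All values are candidates; for (5) and (9) this
follows from (N2). Codes already in $D$ keep their value by (b). Finally, a condition that
holds in $D$, and the corresponding value, refer only to codes in $D$. They are therefore
unchanged in every extension. This gives all three claims.
\end{proof}

\begin{lemma}\label{universe}
In $\czfrea$ one can define a type structure $S$ closed under \textup{(1)--(8)}. In $\kpi$ one
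can define one closed under \textup{(1)--(9)}. The extremal properties in \textup{(7)--(9)} hold
with respect to arbitrary classes.
\end{lemma}
\begin{proof}
In $\mathbf{CZF}$, every class of rules with sets of premisses generates a least closed class.
With $\mathbf{REA}$, that class is a set if the rules form a set \cite{AR}. Hence the values in
(1)--(8) are sets when the data are sets, and (7) and (8) admit induction for classes.

Let $\mathcal S$ be the least class of pairs with the following properties. It contains
$(c,\Ne)$ for $c\in\Ne$. It contains $(c,X)$ if $c\in\WN$ is convertible to a code in (1)--(8)
whose condition holds, and whose value is $X$, when $\El$ is read as some set function
$g\subseteq\mathcal S$ and $D$ as its domain.

We claim that if $(c,X)\in\mathcal S$, then $X$ is a candidate, and $X=X'$ for all
$(c',X')\in\mathcal S$ with $c'\approx c$. Argue by induction on $(c,X)$. The neutral case
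follows from (N1). Otherwise both pairs come from the same former, with convertible arguments and
with functions $g,g'$. By the induction hypothesis $g$ and $g'$ agree on convertible codes. The
argument of Lemma~\ref{step} now gives the claim.

So $\mathcal S$ is the graph of $\El$ for a type structure $S$. If a condition holds in $S$, then
by Replacement the codes it mentions form a set, on which $\El$ is a set function. Hence $S$ is
closed.

In $\kpi$, least fixed points of positive arithmetical operators are sets, uniformly definable
over any admissible set containing $\omega$ and the parameters. Induction on their stages shows
that they are least among classes. Taking complements gives the same for greatest fixed points.
So $D\mapsto D^+$ is a $\Sigma$ operation on sets, and we may put
\begin{equation}\label{stages}
S_\alpha=\Bigl(\Ne\cup\bigcup_{\beta<\alpha}S_\beta\Bigr)^+,\qquad S=\bigcup_\alpha S_\alpha.
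\end{equation}
By $\Sigma$-collection, a condition that holds in $S$ holds in some $S_\alpha$. Hence $S$ is
closed.
\end{proof}

Let $D_0$ be $S$ with $\s U_0$ adjoined and $\El(\s U_0)=S$. Let $D_{k+1}=D_k^+$, using only the
elementary formers. For each numeral $k$ this is a definable type structure.

\subsection{The interpretation}
We translate every preterm and pretype $e$ into a term $|e|$ of the calculus. Type annotations
are dropped. Each symbol goes to the corresponding constructor or eliminator, and arguments in
which variables are bound become $\lambda$-abstractions. For example,
\begin{align*}
|(\Pi x\in A)B|&=\Pi(|A|,\lambda x.|B|),\qquad|\lambda x.b|=\lambda x.|b|,\qquad
|\s{Ap}(f,a)|=|f|\,|a|,\\
|a\lhd V|&=\s{Cov}(|A|,\lambda x.|I|,\lambda xj.|C|,|V|,|a|),\\
|\s{ind}(m,q_1,q_2)|&=\s E_\lhd(|m|,\lambda xw.|q_1|,\lambda xjrf.|q_2|).
\end{align*}
A type former and its name in a universe have the same translation. Decoding and lifting operators
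are erased, so $|\s T(a)|=|a|$.

For $\mtt_{cind}$ we translate $\bot$ by $\s N_0$ and $\vee$ by $+$. We translate $\to,\forall$
by $\Pi$ and $\wedge,\exists$ by $\exists$. We put $|\props|=\s U_0$ and
$|A\to\props|=\Pi(|A|,\lambda x.\s U_0)$. The variable $r$ in the clause for $\s{ind}$ is then a
dummy. Finally $\ltimes$ and $\s{ax}_3$ go to $\s{Pos}$ and $\s{cor}$, and
$|\s{ax}_1(a,t)|=\s O_1(|t|)$, $|\s{ax}_2(a,j,t)|=\s O_2(|t|,|j|)$.

The translation commutes with substitution. If $\rho$ is a substitution of arbitrary, possibly
open, terms, we write $e\rho$ for $|e|\rho$. Relative to a type structure $D$, we write
$\rho\models\Gamma$ if $A\rho\in D$ and $\rho(x)\in\El(A\rho)$ for every assumption $x\in A$ of
$\Gamma$.

\begin{definition}
A context is \emph{valid} if each of its types is valid under the preceding assumptions. A
formation or typing judgement under $\Gamma$ is \emph{valid} if $\Gamma$ is valid and, for all
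$\rho\models\Gamma$,
\begin{itemize}
\item $A\rho\in D$, in the case of $A\ type$, $A\ col$ and $A\ prop$;
\item $A\rho\in S$, in the case of the judgements $A\ set$ and $A\ prop_s$ of $\mtt$;
\item $A\rho\in D$ and $a\rho\in\El(A\rho)$, in the case of $a\in A$.
\end{itemize}
An equality judgement is \emph{valid} if the translations of its two sides are convertible.
\end{definition}

\begin{prop}\label{sound}
If a judgement of $\ml^+_{ind}$ has a derivation of height at most $k$, then $\czfrea$ proves that
it is valid in $D_k$. The same holds for $\mtt^+_{cind}$ and $\kpi$.
\end{prop}
\begin{proof}
We use induction on the derivation. Validity persists from $D_k$ to $D_{k+1}$, and a rule applies at
most one type former to the types of its premisses. This accounts for the index $k$, which we now
omit.

\emph{Equality and structural rules.} Each computation rule translates into a
$\beta\eta\iota$-conversion or an identity. The relation $\approx$ is a congruence, also for
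$\lambda$, and is preserved by substitution. This gives all equality rules, including $\xi$.
Conversion of types is sound by (a). Assumption, weakening, substitution and the inclusions between
kinds of types are immediate.

\emph{Binders.} Suppose a premiss gives a type or term $e$ under $\Gamma,\vec x\in\vec B$, and let
$\rho\models\Gamma$. Choose $\vec x$ fresh for $\rho$. Variables belong to every candidate, so
$(\rho,\vec x)$ satisfies the longer context. Hence $e(\rho,\vec x)\in\WN$, and so
$(\lambda\vec x.|e|)\rho\in\WN$. Applied to $\vec u$, this term converts to $e(\rho,\vec u)$.

\emph{Formation and introduction.} By the previous paragraph, all arguments of the code or element
being formed are normalizable. The premisses of a formation rule give the condition in the list. For
small types the condition holds in $S$, and we use that $S$ is closed. The premisses of an
introduction rule for (1)--(8) give the corresponding clause for the value. In particular, the
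requirement on $r$ in (8) is just the validity of
$r\in(\Pi z\in A)(z\eps C(x,j)\to z\lhd V)$.

\emph{Elimination.} Application is sound by (5). Consider covers, with motive $P(x,u)$. Fix
$\rho\models\Gamma$, and let $p,q\in\WN$ be the abstractions of the two minor premisses under $\rho$.
Write $E(m)$ for $\s E_\lhd(m,p,q)$ and, in the notation of (8), put
\[Y_x=\{m\in X_x\mid E(m)\in\El(P(\rho,x,m))\}.\]
Each $Y_x$ is a candidate by (a) and (N2). For $r\in\El(V\,x)$ we have
$E(\s{rf}(x,r))\approx q_1(\rho,x,r)$, so $\s{rf}(x,r)\in Y_x$ by the first minor premiss.

Now let $j,r$ satisfy the second clause of (8) for the family $Y$, and put
$f=\lambda zw.E(r\,z\,w)$. For $z\in\El(A)$ and $w\in\El(C\,x\,j\,z)$ we have
\[f\,z\,w\approx E(r\,z\,w)\in\El(P(\rho,z,r\,z\,w)).\]
Taking $w$ to be a fresh variable shows $f\,z\in\WN$. Taking both $z$ and $w$ fresh shows $f\in\WN$.
So $(\rho,x,j,r,f)$ satisfies the context of the second minor premiss. Since
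$E(\s{tr}(x,j,r))\approx q_2(\rho,x,j,r,f)$, we get $\s{tr}(x,j,r)\in Y_x$. By leastness $X_x=Y_x$,
as required.

For $\s W$ the argument is the same without the indices. For $\s{List}$ we use induction on the length
$r$ in (3). For $\s N_0,\s N_1,+,\Sigma,\exists,\s{Id}$, either the major argument is in $\Ne$ and (N2)
applies, or it converts to a constructor term and an $\iota$-step leads to a minor premiss. For $\s{Id}$
the latter case includes $a\approx b$, so the two instances of the motive are convertible. The same case
distinction shows that if $t$ is an element of $\Sigma(A,B)$ or $\exists(A,B)$, then
\begin{equation}\label{proj}
\pi_0t\in\El(A)\quad\text{and}\quad\pi_1t\in\El(B\,(\pi_0t)).
\end{equation}
The rules for the connectives and quantifiers of $\mtt$ are special cases of those just treated.

\emph{Positivity.} The rules for $\s{ax}_1$ and $\s{ax}_2$ restate (9). For $\s{ax}_3$, let $p,q$ be the
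abstractions of $q_1,q_2$ under $\rho$, and put
$G'_x=\{\s{cor}(x,m,p,q)\mid m\in\El(P(\rho,x))\}$. By the premisses, the $\iota$-rules for
$\s O_1,\s O_2$ and \eqref{proj}, this family has the property in (9). Hence $G'_x\subseteq G_x$.
\end{proof}

\subsection{Church's Thesis and Kleene realizability}
The arguments of this subsection work in any type structure containing the codes concerned. Let $[c]$ be
the class of closed normal elements of $\El(c)$. A closed type $A$ is \emph{realized} if $[\,|A|\,]$ is
inhabited. By Proposition~\ref{sound}, whatever follows from realized hypotheses is realized. By (N1),
$[\s N_0]$ is empty and $[\s N]$ consists of the numerals $\bar n$. Likewise, closed normal elements of
sums are pairs or injections of closed normal elements.

\begin{lemma}\label{quote}
Let $\Pi(A,B)\in D$.
\begin{enumerate}
\item[(i)] If $t\in[\Pi(A,B)]$ and $u\in[A]$, then $\nf(t\,u)\in[B\,u]$.
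\item[(ii)] If $\{e\}(u)$ is defined and belongs to $[B\,u]$ for all $u\in[A]$, then
$\lambda x.\delta_{e,0}(x)\in[\Pi(A,B)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear. The term in (ii) is closed and normal. Let $u\in\El(A)$ and $u'=\nf(u)$. It is decidable
whether $u'$ is closed. If it is not, then $\delta_{e,0}(u)\in\Ne\subseteq\El(B\,u)$ by (N3). If it is, then
$u'\in[A]$, and $\delta_{e,0}(u')$ reduces to $\{e\}(u')\in\El(B\,u')=\El(B\,u)$.
\end{proof}

\begin{prop}\label{principles}
A sentence of $\mathbf{HA}$ is realized if and only if it is Kleene realizable. The principles $\ct$ and $\ect$
are realized. So is every instance of $\ac$ whose function type is translated by $\Pi$. If the metatheory is
classical, then $\mathbf{MP}$ is realized.
\end{prop}
\begin{proof}
By induction on $\varphi(\vec x)$ we define two partial recursive functions which, given $\vec n$, turn elements
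of $[\,|\varphi(\vec n)|\,]$ into Kleene realizers of $\varphi(\vec n)$, and conversely. Closed arithmetical terms
convert to their values. So an equation is realized, by $\s{refl}$ of the common value, exactly when it is true.
For $\bot,\wedge,\vee,\exists$ use the description of closed normal elements above. For $\to$ and $\forall$,
compose with the functions given by the induction hypothesis, using Lemma~\ref{quote}(i) in one direction and (ii)
in the other. Both steps are effective by the $s$-$m$-$n$ theorem. This proves the first claim. It covers $\ect$,
whose instances are Kleene realizable provably in $\mathbf{HA}$ \cite[Ch.~4, \S4]{TvD}.

For $\ct$, write $T(e,x,z)$ as an equation $t(e,x,z)=0$. From $f\in[\,|\s N\to\s N|\,]$ we compute an index $e$ of
the function sending $n$ to the $m$ with $\nf(f\,\bar n)=\bar m$. This function is total by Lemma~\ref{quote}(i).
From $n$ we then compute the $z$ with $T(e,n,z)$, and $U(z)=m$. The term
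$\s{pair}(\bar z,\s{pair}(\s{refl}(\bar0),\s{refl}(\bar m)))$ realizes the part of $\ct$ beginning with $\exists z$.
Apply Lemma~\ref{quote}(ii) to the quantifier on $x$, pair the result with $\bar e$, and apply the lemma again to the
quantifier on $f$.

By \eqref{proj}, the term $\lambda h.\s{pair}(\lambda x.\pi_0(h\,x),\lambda x.\pi_1(h\,x))$ is an element of each of
the stated instances of $\ac$, for all values of the parameters. Vacuous abstractions then realize the universal
closure.

For $\mathbf{MP}$, let $f$ be as above, let $Q$ be the code of $(\exists n)\,f\,n=0$, and let $h\in[\neg\neg Q]$. If no
$n$ had $f\,\bar n\approx\bar0$, then $[Q]$ would be empty. Lemma~\ref{quote}(ii) would give some $g\in[\neg Q]$, and
$\nf(h\,g)\in[\s N_0]$, which is impossible. So the search for such an $n$ terminates and yields an element of $[Q]$.
Now apply Lemma~\ref{quote}(ii) twice.
\end{proof}

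\begin{theorem}\label{main1}
Every sentence of arithmetic provable in $\ml^+_{ind}+\ct+\ect$ is Kleene realizable, provably in $\czfrea$. In
particular, if $\czfrea$ is consistent, then so is this type theory, which includes the $\xi$- and $\eta$-rules.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{sound} and~\ref{principles}. The passage from a derivation to the proof in $\czfrea$ is
primitive recursive.
\end{proof}

\begin{cor}[$\mathbf{ZF}$]\label{full}
The theory $\ml^+_\omega+\rec$ is consistent, and its arithmetical theorems are Kleene realizable.
\end{cor}
\begin{proof}
There are only countably many terms, so transfinite iteration of $D\mapsto D^+$ extends any type structure to one
closed under all formers. Let $S^0$ be the closure of $\Ne$. Let $S^{n+1}$ be the closure of $S^n$ with $\s U_n$ adjoined
and $\El(\s U_n)=S^n$. Let $D$ be the closure of $\bigcup_nS^n$. The proof of Proposition~\ref{sound} applies to $D$, with
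$S^n$ in place of $S$ in the rules for $\s U_n$. Conclude by Proposition~\ref{principles}.
\end{proof}

\section{A bounded realizability interpretation of $\mtt^+_{cind}$}

A term of $\mtt$ can iterate an operation on subsets along a list. However, operations on subsets do not form a collection,
so this process can itself be repeated only finitely often in a derivation. We show that a derivation therefore needs only
$\omega^n$ stages of the universe, for some $n$.

Fix a numeral $n\ge1$ and put $\Lambda=\omega^n$. We treat two cases at once.
\begin{itemize}
\item For $\mtt^+$ we work in $\jump_\oo$ and use the elementary formers.
\item For $\mtt^+_{cind}$ we work in $\hyp_\oo$ and use all formers.
\end{itemize}
In the first case $D^+$ is arithmetical in $D$. In the second it is arithmetical in a set that is $\Pi^1_1$ in $D$, since least
fixed points are $\Pi^1_1$ and greatest ones are $\Sigma^1_1$. So a stage takes at most two steps of \eqref{hier}, and
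$2\cdot\Lambda=\Lambda$. Hence the sequence $(S_\alpha)_{\alpha<\Lambda}$ of \eqref{stages} exists as a set. By Lemma~\ref{step}
and transfinite induction it is a chain of type structures, with $S_{\alpha+1}=S_\alpha^+$. From now on $S$ denotes its union,
which is not assumed to be closed, and $\alpha,\sigma$ range below $\Lambda$.

We change one clause of the translation, putting $|A\to\props|=\s{Pred}(|A|)$. Let $D_0$ be $S$ with $\s U_0$ and the
$\s{Pred}(A)$, $A\in S$, adjoined. Their values are the unions over $\alpha$ of
\[\El_\alpha(\s U_0)=S_\alpha,\qquad
\El_\alpha(\s{Pred}(A))=\{t\in\WN\mid(\forall u\in\El(A))\ t\,u\in S_\alpha\}.\]
Define $D_k$ from $D_0$ as before. Each $D_k$, with its $\El$, is a set. So the families $Y$ and $G'$ in the proof of
Proposition~\ref{sound} are sets, and the extremal properties apply to them.

We extend $\El_\alpha$ to $D_k$ by recursion on $k$, respecting $\approx$. For $\Sigma(A,B)\notin S$ put
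\[\El_\alpha(\Sigma(A,B))=\cl\{\s{pair}(a,b)\mid a\in\El_\alpha(A),\ b\in\El_\alpha(B\,a)\}.\]
For all remaining codes put $\El_\alpha(c)=\El(c)$. This includes the codes $\exists(A,B)$, which is why we distinguished $\exists$
from $\Sigma$. The $\El_\alpha(c)$ form an increasing chain of candidates with union $\El(c)$. Call $c$ \emph{flat} if
$\El_0(c)=\El(c)$. All members of $S$ are flat, so the last display also holds for $\Sigma(A,B)\in S$.

Write $\rho\models_\alpha\Gamma$ if $\rho\models\Gamma$ and $\rho(x)\in\El_\alpha(A\rho)$ for every assumption $x\in A$. Since
contexts are finite, $\rho\models\Gamma$ implies $\rho\models_\alpha\Gamma$ for some $\alpha$.

\begin{definition}
A judgement under $\Gamma$ is \emph{$\sigma$-valid} if it is valid and, for all $\alpha$ and all $\rho\models_\alpha\Gamma$,
\begin{itemize}
\item $A\rho\in S_{\alpha+\sigma}$, in the case of $A\ set$ and $A\ prop_s$;
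\item $A\rho$ is flat, in the case of $A\ prop$;
\item $a\rho\in\El_{\alpha+\sigma}(A\rho)$, in the case of $a\in A$.
\end{itemize}
\end{definition}
Note that $\alpha+\sigma<\Lambda$, and that $\sigma$-validity persists when $\sigma$ is increased.

\begin{lemma}\label{shift}
Let $\sigma\ge1$ and $\sigma\cdot\omega<\Lambda$. If the premisses of a rule are $\sigma$-valid in $D_k$, then its conclusion is
$(\sigma\cdot\omega)$-valid in $D_{k+1}$.
\end{lemma}
\begin{proof}
The proof of Proposition~\ref{sound} used the closure of $S$ only to form small types, and the translation has changed only for
$A\to\props$. These two points are covered by the first two cases below. Elsewhere that proof gives validity, and we only have to check
the bounds. Let $\rho\models_\alpha\Gamma$.

\emph{Formation of sets and small propositions.} All variables bound by such a rule range over sets, whose codes are flat. So every
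extension of $\rho$ to these variables still satisfies $\models_\alpha$. Hence all codes mentioned in the condition lie in the single stage
$S_{\alpha+\sigma}$. For the codes $V\,x$ and $C\,x\,j\,z$ in (8) and (9), this is the definition of $\El_{\alpha+\sigma}(\s{Pred}(A))$. The
new code therefore lies in $S_{\alpha+\sigma+1}$.

\emph{Rules for $\props$ and $A\to\props$.} Their codes lie in $D_0$. The judgements $B\ prop_s$ and $B\in\props$ have the same meaning.
Suppose $b\in\props\ [\Gamma,x\in A]$ is $\sigma$-valid, with $A$ a set. By flatness, $b(\rho,u)\in S_{\alpha+\sigma}$ for all
$u\in\El(A\rho)$. So $(\lambda x.b)\rho\in\El_{\alpha+\sigma}(\s{Pred}(A\rho))$. The rule for application is immediate.

\emph{Structural rules.} Assumption, weakening and conversion do not raise the bound. Substitution gives $\sigma\cdot2$. Small propositions
are propositions because members of $S$ are flat.

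\emph{Formation of other propositions.} The code is headed by $\s N_0,+,\exists,\Pi$ or $\s{Id}$, and so is flat.

\emph{Rules concluding $a\in A$ with $A$ a set or a proposition.} Here $A\rho$ is flat, so validity suffices. This covers all introduction
rules for sets and propositions, elimination for $\Pi$, and the positivity axioms. It also covers every elimination rule of a proposition,
including that of $\lhd$, because these act only towards propositions.

\emph{Introduction for $\Sigma$.} Both components lie in $\El_{\alpha+\sigma}$, and so does the pair.

\emph{Elimination for $\s N_0,\s N_1,+,\Sigma$ towards collections.} If the major argument is in $\Ne$, so is the result. Otherwise it converts
to a constructor term with components $\vec u$ in $\El_{\alpha+\sigma}$. Then $(\rho,\vec u)$ satisfies the context of the minor premiss at level
$\alpha+\sigma$, and the result lies in $\El_{\alpha+\sigma\cdot2}$.

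\emph{Elimination for $\s{List}$ towards a collection $M$.} Write the major argument as $l_r$, where $l_0\in\cl\{\s{nil}\}$ and
$l_{i+1}=\s{cons}(l_i,a_{i+1})$. Let $e_i=\s E_L(l_i,p,q)$, where $p,q$ interpret the minor premisses. We show by induction on $i$ that
\[e_i\in\El_{\alpha+\sigma\cdot(i+1)}(M(\rho,l_i)).\]
For $i=0$ use (N2) or the first minor premiss. For the step, $l_i$ and $a_{i+1}$ belong to flat types. So $(\rho,l_i,a_{i+1},e_i)$ satisfies the
context of the second minor premiss at level $\alpha+\sigma\cdot(i+1)$, and that premiss gives the claim for $e_{i+1}$. Hence
$e_r\in\El_{\alpha+\sigma\cdot\omega}(M(\rho,l_r))$.

The remaining rules conclude contexts, equalities or judgements $A\ col$, for which there is no bound to check.
\end{proof}

\begin{prop}\label{upper}
Every arithmetical theorem of $\mtt^++\ac_{set}+\rec$ is Kleene realizable, provably in $\jump_\oo$. The same holds for
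$\mtt^+_{cind}+\ac_{set}+\rec$ and $\hyp_\oo$.
\end{prop}
\begin{proof}
Take a derivation of height $h$ from finitely many axioms used as hypotheses, and put $n=h+1$. By Lemma~\ref{shift}, its conclusion is
$\omega^h$-valid in $D_h$. The hypotheses are realized by Proposition~\ref{principles}, because function \emph{sets} are still translated by $\Pi$. So
the conclusion is realized, and hence Kleene realizable.
\end{proof}

\section{The proof-theoretic strength of $\mf$ and of its topological extensions}

For the lower bounds we read second-order arithmetic in $\mtt$, with set variables ranging over $\mathcal P=\s N\to\props$. Equality of subsets always
means extensional equality, which every translated formula respects. Arithmetical formulas become small propositions, so arithmetical comprehension holds.
Induction holds for all propositions. By Gentzen's argument, so does transfinite induction up to each fixed $\mu<\varepsilon_0$.

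Given a term $F(a,X)\in\mathcal P\ [a\in\s N,X\in\mathcal P]$, possibly with parameters, which respects extensional equality in $X$, put
\[\mathrm{Hier}(a,X)\ \equiv\ X=X_{\prec a}\wedge(\forall b\prec a)\,X_b=F(b,X_{\prec b}).\]

\begin{lemma}\label{iterate}
For every such $F$ and every $n$ there is a term $H\in\mathcal P$ for which $\mathrm{Hier}(\omega^n,H)$ is provable. This holds in $\mtt$ and in its
extensions.
\end{lemma}
\begin{proof}
By external recursion on $k$ we define terms $G_k(a,X)\in\mathcal P$ such that $\mathrm{Hier}(a,X)$ implies
\[\mathrm{Hier}(a+\omega^k,G_k(a,X))\quad\text{and}\quad G_k(a,X)_{\prec a}=X.\]
Put $G_0(a,X)=X\cup(\{a\}\times F(a,X))$. Given $G_k$, elimination of $\s N$ towards the collection $\mathcal P$ yields a term $Y(m)$ with
\[Y(0)=X,\qquad Y(m+1)=G_k(a+\omega^k\cdot m,\,Y(m)).\]
Assume $\mathrm{Hier}(a,X)$. By induction on $m$ we have $\mathrm{Hier}(a+\omega^k\cdot m,Y(m))$, and each $Y(m)$ is the restriction of all later ones. Put
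$G_{k+1}(a,X)=\lambda z.(\exists m\in\s N)\,z\eps Y(m)$. This has the required properties, since every $b\prec a+\omega^{k+1}$ lies below some
$a+\omega^k\cdot m$. Finally take $H=G_n(0,\emptyset)$.
\end{proof}

\begin{lemma}\label{lfp}
Let $\varphi(x,j)$ and $\psi(x,j,y)$ be small propositions of $\mtt_{ind}$, with $x,j,y\in\s N$ and with parameters. There is a term $L\in\mathcal P$ which is
closed under \eqref{rule} and is contained in every propositional function closed under it. Equivalent $\varphi,\psi$ give extensionally equal $L$.
\end{lemma}
\begin{proof}
Take $A=\s N$, $I(x)=(\Sigma j\in\s N)\varphi(x,j)$, $C(x,\langle j,w\rangle)=\lambda y.\psi(x,j,y)$ and $L=\lambda x.\,x\lhd\emptyset$. Closure is the rule for
$\s{tr}$, and leastness is the elimination rule. The last claim follows from leastness.
\end{proof}

Replacement is the obstacle noted in \cite[Remark 4.10]{MMR21}. Although it concerns the choice of subsets, it follows from the choice of truth values.

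\begin{lemma}\label{replace}
$\mtt+\ac$ proves the replacement scheme of $\mathbf{IARI}$.
\end{lemma}
\begin{proof}
Assume $(\forall n\eps X)\exists!Y\chi(n,Y)$. Small propositions are sets, so
\[A=(\Sigma n\in\s N)((n\eps X)\times\s N)\]
is a set. For every $\langle n,w,k\rangle\in A$ there exists $p\in\props$ with
\[p\leftrightarrow(\exists Y\in\mathcal P)(\chi(n,Y)\wedge k\eps Y).\]
Indeed, by uniqueness we may take $k\eps Y$ for any $Y$ with $\chi(n,Y)$. By $\ac$ there exists $f\in A\to\props$ choosing such a $p$. Put
\[Z=\{\langle n,k\rangle\mid(\exists w\in(n\eps X))\,\s{Ap}(f,\langle n,w,k\rangle)\}.\]
If $n\eps X$ and $\chi(n,Y)$, then $Z_n=Y$, and hence $\chi(n,Z_n)$.
\end{proof}

\begin{theorem}\label{main2}\leavevmode
\begin{enumerate}
\item[(i)] $\mtt\equiv\mtt^++\ac_{set}+\rec\equiv\Delta^1_1\text{-}\mathbf{CR}$.
\item[(ii)] $\mtt_{ind}\equiv\mtt^+_{cind}+\ac_{set}+\rec\equiv\ID_\oo$.
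\item[(iii)] $\mtt_{ind}+\ac\equiv\mtt^+_{cind}+\ac+\rec\equiv\ml^+_{ind}+\ct\equiv\czfrea$.
\end{enumerate}
\end{theorem}
\begin{proof}
Provably in $\mathbf{HA}$, a Kleene realizable $\Pi^0_2$ sentence is true. So the upper bounds in (i) and (ii) follow from Proposition~\ref{upper}, (F1) and (F2).
Those in (iii) follow from Propositions~\ref{sound} and~\ref{principles} and (F3). We turn to the lower bounds.

(i) Suppose $\jump_\oo$ proves $\exists y\,R(x,y)$, with $R$ primitive recursive. Let $Q$ be this formula, read as a small proposition with parameter $x$. Apply the
G\"odel--Gentzen translation $\theta\mapsto\theta^Q$ with $Q$ in place of $\bot$, as in Friedman's trick. In particular $t\in X$ becomes $(t\eps X\to Q)\to Q$.
Classical logic and induction are preserved. If $\theta$ is arithmetical, then $\theta^Q$ is small and equivalent to $(\theta^Q\to Q)\to Q$. So $\{z\mid\theta^Q\}$
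witnesses the translation of comprehension. Lemma~\ref{iterate}, applied to $F(a,X)=\{z\mid\theta^Q(a,z,X)\}$, gives a witness for the translation of \eqref{hier}. Thus
$\mtt$ proves $(\exists y\,R(x,y))^Q$, which implies $Q$. Conclude by (F1).

(ii) Let $F(a,X)$ be the term given by Lemma~\ref{lfp} for the rule defining $\mathcal O_a$, with $X$ in place of $\mathcal O_{\prec a}$. It respects extensional equality.
Take $H$ from Lemma~\ref{iterate} and interpret $\mathcal O_a$ as $H_a$. Since $H_a=F(a,H_{\prec a})$, the closure and induction axioms hold by Lemma~\ref{lfp}. This
interprets $\ID^i_{\omega^n}(\mathcal O)$ in $\mtt_{ind}$, for every $n$, and leaves arithmetic unchanged. Conclude by (F2).

(iii) Inductive generation is a special case of Lemma~\ref{lfp}, and replacement is Lemma~\ref{replace}. So $\mtt_{ind}+\ac$ interprets $\mathbf{IARI}$. It is in turn
interpreted in $\ml_{ind}$ \cite[\S3]{MMR21}. Conclude by (F3).

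All our translations of proofs are primitive recursive, so they also give the relative consistency statements.
\end{proof}

\begin{cor}
Both levels of $\mf$ have the strength of $\Delta^1_1\text{-}\mathbf{CR}$, whose ordinal is $\varphi\omega0$. Both levels of $\mf_{ind}$ and of $\mf_{cind}$ have the strength
of $\ID_\oo$, whose ordinal is $\psi_0(\Omega_{\omega^\omega})$.
\end{cor}
\begin{proof}
Each extensional level is interpreted in its intensional level, preserving arithmetic \cite{M09,MMR21,MMR22}. Conversely, the lower bound proofs for (i) and (ii) use only
comprehension for small propositions, recursion and induction on $\s N$, and covers. They can be read at the extensional level, with the power collection of $\s N$ for
$\mathcal P$.
\end{proof}

\begin{cor}
$\mtt_{ind}+\ac$ proves the consistency of $\mtt^+_{cind}+\ac_{set}+\rec$. The latter theory does not prove the replacement scheme of $\mathbf{IARI}$.
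\end{cor}
\begin{proof}
By Theorem~\ref{main2}(ii) and (F2), $\kpi$ proves this consistency statement. By (F3), so does $\mathbf{IARI}$. This gives the first claim. The second follows from
Lemma~\ref{lfp} and G\"odel's second incompleteness theorem.
\end{proof}

\subsection*{Conclusions}
The $\xi$-rule is compatible with Kleene realizability in the presence of inductive and coinductive topologies, and it adds no strength. The difference in strength between
$\mf_{ind}$ and $\czfrea$ is accounted for by one principle, the choice of small propositions.

Our model is untyped, and we make no claim about normalization or decidability of a typed calculus with $\ct$, for which see \cite{P24}. We have not treated a judgemental
$\eta$-rule for pairs. Nor have we determined the strength of $\mtt$ extended with the topology of the Baire space alone, a further question of \cite{MMR21}; by
Theorem~\ref{main2} it is at most that of $\ID_\oo$.

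\end{document}
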